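\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\II}{\mathrm{II}}
\newcommand{\IIo}{\mathrm{II}^{\circ}}

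\begin{document}

\title[Scalar curvature rigidity]{Scalar curvature rigidity for locally conformally flat manifolds with non-round or non-umbilic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spiegel proved Min-Oo's conjecture, and its analogue for spherical caps, for compact locally conformally flat manifolds whose boundary is round and umbilic. We replace roundness by an upper bound for the scalar curvature of one boundary component with finite fundamental group, and compactness by completeness. This follows from a sharp integral inequality. We also show that umbilicity cannot be dropped, and that it can be weakened to almost umbilicity exactly when the cap is smaller than a hemisphere.
\end{abstract}

\maketitle

\section{Introduction}

Min-Oo \cite{MO} proposed the following spherical counterpart of the rigidity statement in the positive mass theorem.

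\begin{conjecture}
A compact connected Riemannian $n$-manifold with $\Scal\geq n(n-1)$, whose boundary is totally geodesic and isometric to $S^{n-1}$, is isometric to the hemisphere.
\end{conjecture}

Brendle, Marques and Neves \cite{BMN} disproved this in every dimension $n\geq3$. It does hold in the conformal class of the standard metric, by work of Hang and Wang \cite{HW1,HW2}, and Spiegel extended their result to locally conformally flat manifolds.

Throughout, $n\geq 3$. We write $D_\rho\subseteq S^n$ for a geodesic ball of radius $\rho$ and $\Sigma_\rho$ for its boundary. The mean curvature $H$ is the average of the principal curvatures, with the sign for which $\Sigma_\rho$ has $H=\cot\rho$. The trace-free part of the second fundamental form $\II$ is denoted by $\IIo$.

\begin{theorem}[Spiegel \cite{Sp}]\label{Thm:Spiegel}
Let $0<\rho\leq\frac\pi2$ and let $M^n$ be compact, connected and locally conformally flat with $\Scal\geq n(n-1)$. If $\del M$ is umbilic, isometric to $\Sigma_\rho$ and has $H\geq\cot\rho$, then $M$ is isometric to $\overline{D_\rho}$.
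\end{theorem}

Barbosa, Cavalcante and Espinar \cite{BCE} generalised the interior curvature condition to fully nonlinear inequalities for the Schouten tensor, keeping the same boundary assumptions. Without conformal flatness and umbilicity, the conclusion is known in two situations. It holds for metrics close to the standard one if $\rho<\frac\pi2$; this is due to Brendle and Marques \cite{BM} for $\cos\rho\geq 2/\sqrt{n+3}$ and to Gong and Wei \cite{GW} in general. It also holds for all compact oriented manifolds if $\rho$ is sufficiently small, by a theorem of Zhang and Zhao \cite{ZZ}. All these results prescribe the boundary metric.

We examine the two boundary assumptions in Theorem \ref{Thm:Spiegel}. Our main result shows that the boundary metric need not be prescribed.

\begin{theorema}\label{Thm:A}
Let $(M^n,g)$ be a complete connected locally conformally flat manifold with boundary, and let $\Sigma$ be a compact component of $\del M$ with finite fundamental group. Assume that
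\begin{enumerate}[i)]
\item $\Scal(g)\geq n(n-1)$ everywhere,
\item $\del M$ is umbilic with $H\geq0$,
\item $\Scal_\Sigma\leq(n-1)(n-2)(1+H^2)$ on $\Sigma$.
\end{enumerate}
Then $(M,g)$ is isometric to $\overline{D_\rho}$ for some $0<\rho\leq\frac\pi2$.
\end{theorema}

By the Gauss equation, iii) says that at each point of $\Sigma$ the sectional curvatures of $M$ in planes tangent to $\Sigma$ have average at most one. Since $1+\cot^2\rho=\sin^{-2}\rho$, we obtain the following strengthening of Theorem \ref{Thm:Spiegel}.

\begin{corollary}\label{Cor:A}
Let $M$ and $\Sigma$ be as above and satisfy i) and ii), and let $0<\rho\leq\frac\pi2$. If $H\geq\cot\rho$ and $\Scal_\Sigma\leq\Scal_{\Sigma_\rho}$ on $\Sigma$, then $M$ is isometric to $\overline{D_\rho}$.
\end{corollary}

Theorem \ref{Thm:A} comes from a sharp inequality. For $n=3$ it is the positivity of a weighted Hawking mass with cosmological constant.

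\begin{theorema}\label{Thm:B}
Let $M$ and $\Sigma$ be as in Theorem \ref{Thm:A}, but assume only i) and ii). Then the universal covering $\tilde\Sigma$ is conformal to $S^{n-1}$. For every way of writing its metric as $e^{2\phi}g_{S^{n-1}}$,
\begin{equation}\label{Eq:mass}
\int_{\tilde\Sigma}e^{\phi}\Big(\Scal_\Sigma-(n-1)(n-2)(1+H^2)\Big)\,dA\geq0,
\end{equation}
where $dA$ is the area element of the induced metric. Equality holds if and only if $M$ is conformal to the closed unit ball and $\Scal(g)\equiv n(n-1)$.
\end{theorema}

One would most like to remove umbilicity from Theorem \ref{Thm:Spiegel} as well. This is impossible.

\begin{theorema}\label{Thm:C}
There is $\rho_0(n)<\frac\pi2$ such that, for every $\rho\in[\rho_0,\frac\pi2]$, the closed $n$-ball carries a conformally flat metric with $\Scal>n(n-1)$ whose boundary is isometric to $\Sigma_\rho$ and has $H\equiv\cot\rho$. For $\rho=\frac\pi2$ one can make $\sup(|\IIo|+|\nabla\IIo|)$ arbitrarily small.
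\end{theorema}

However, the hemisphere is the only cap for which exact umbilicity is needed.

\begin{theorema}\label{Thm:D}
For every $0<\rho<\frac\pi2$ there is $\varepsilon=\varepsilon(n,\rho)>0$ with the following property. Let $(M^n,g)$ be a complete connected locally conformally flat manifold with boundary. Assume that
\begin{enumerate}[i)]
\item $\Scal(g)\geq n(n-1)$ everywhere,
\item $\del M$ is isometric to $\Sigma_\rho$, with $H\geq\cot\rho$ and $|\IIo|+|\nabla\IIo|\leq\varepsilon$.
\end{enumerate}
Then $(M,g)$ is isometric to $\overline{D_\rho}$.
\end{theorema}

In contrast to \cite{BM,GW}, Theorem \ref{Thm:D} assumes no closeness to the model in the interior and nothing about the topology of $M$.

\begin{remark}
The remaining assumptions of Theorem \ref{Thm:A} are needed. For conformal flatness, see \cite{BMN}. The product of a circle with an $(n-1)$-dimensional hemisphere of radius $\sqrt{(n-2)/n}$ has $\Scal=n(n-1)$ and totally geodesic boundary with $\Scal_\Sigma=n(n-3)$. So the condition on $\pi_1(\Sigma)$ cannot be omitted. For the sign of $H$, equip $[-t_0,t_0]\times S^{n-1}$ with $dt^2+(1+n(t_0^2-t^2))^2g_{S^{n-1}}$, where $t_0$ is small, and divide by $(t,x)\mapsto(-t,-x)$. The quotient has $\Scal>n(n-1)$, and its boundary is an umbilic unit sphere.
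\end{remark}

\begin{remark}
We do not determine the exact range of $\rho$ in which umbilicity can be omitted altogether. We also do not know whether the convexity condition $\II\geq\cot\rho\cdot g$ can replace it.
\end{remark}

Section \ref{Sec:Dev} contains the facts on developing maps that we use. In Section \ref{Sec:Comparison} we compare $g$ with a metric of constant scalar curvature on the ball and prove Theorems \ref{Thm:A} and \ref{Thm:B}. Theorem \ref{Thm:C} is proved in Section \ref{Sec:Example} and Theorem \ref{Thm:D} in Section \ref{Sec:Almost}.

\section{The developing map}\label{Sec:Dev}

All metrics are smooth unless stated otherwise, and $\eta$ denotes the outer unit normal. We put
\[
m=n-1,\qquad a=\frac{n-2}2,\qquad p=\frac{n+2}{n-2},\qquad c=a(a+1).
\]
The metric $u^{2/a}\delta$ on a domain in $\R^n$ has $\Scal\geq n(n-1)$ if and only if $-\Delta u\geq cu^p$. For any background metric $g$,
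\begin{equation}\label{Eq:H}
H(u^{2/a}g)=u^{-1/a}\Big(H(g)+\frac{\del_\eta u}{au}\Big).
\end{equation}

\subsection{Glued manifolds}
We rely on the following theorem of Schoen and Yau \cite{SY}, whose proof was completed by Lesourd, Unger and Yau \cite{LUY} and by Chodosh and Li \cite[Corollary 4]{CL}.

\begin{theorem}\label{Thm:SY}
Let $N^n$ be a complete connected manifold without boundary with $\Scal\geq0$, and let $\Phi\colon N\to S^n$ be a conformal immersion. Then $\Phi$ is injective and $\del\Phi(N)$ is polar, that is, of zero Newtonian capacity.
\end{theorem}

As in \cite{LN,Sp}, we apply it after gluing something to the boundary. The resulting corner is removed by the next lemma.

\begin{lemma}\label{Lem:lower}
Let $(M,g)$ have $\Scal>\kappa$ for a constant $\kappa$, and let $h\geq0$ be a smooth function on $\del M$. Then there is a smooth $W\geq1$ with $W=1$ on $\del M$ such that $W^{2/a}g$ has $\Scal>\kappa$ and mean curvature $H(g)-h$.
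\end{lemma}

\begin{proof}
Write $h=\sum_{j\geq1} h_j$ as a locally finite sum of compactly supported smooth functions $h_j\geq0$. In Fermi coordinates $(x,t)$, put
\[
W_j=a\,h_j(x)\chi_j(t)\,\delta_j(1-e^{-t/\delta_j}).
\]
Here $\chi_j\geq0$ is a cut-off function equal to one near $t=0$, chosen so that the supports of the $W_j$ are locally finite. Then $W_j=0$ and $\del_\eta W_j=-ah_j$ on $\del M$.

For small $\delta_j$ we have $e^{-t/\delta_j}(\Delta t-1/\delta_j)\leq0$ on the support of $W_j$. Hence $0\leq W_j\leq C_j\delta_j$ and $\Delta W_j\leq C_j\delta_j$. For $W=1+\sum W_j$,
\[
\Scal(W^{2/a}g)=W^{-p}\Big(\Scal(g)W-\tfrac{4(n-1)}{n-2}\Delta W\Big),
\]
which exceeds $\kappa$ if the $\delta_j$ are small enough. The mean curvature is given by \eqref{Eq:H}.
\end{proof}

\begin{definition}
A \emph{glued manifold} is a connected manifold $N=N_1\cup N_2$ without boundary, with a smooth flat conformal structure and a complete continuous metric $g$ in this class, such that:
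\begin{enumerate}[i)]
\item $N_1$ and $N_2$ are closed regions which meet along their common smooth boundary;
\item $g$ is smooth on each $N_i$, with $\Scal\geq n(n-1)$;
\item the mean curvatures of $\del N_1$ and $\del N_2$ satisfy $H_1+H_2\geq0$.
\end{enumerate}
\end{definition}

Write $g=u^{2/a}\delta$ in a conformal chart. By \eqref{Eq:H}, iii) says that the two outer normal derivatives of $u$ have non-negative sum. So $u$ is locally Lipschitz, and Green's formula gives
\begin{equation}\label{Eq:super}
-\Delta u\geq cu^p\quad\text{weakly.}
\end{equation}

\begin{proposition}\label{Prop:dev}
The developing map $\Phi\colon\tilde N\to S^n$ of the universal covering of a glued manifold is injective, and $S^n\setminus\Phi(\tilde N)$ is a closed polar set.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Lem:lower} to $N_1$ with $\kappa=0$ and $h=H_1+H_2$. The new metric is at least $g$. In conformal charts its factor $u$ is $C^1$ and piecewise smooth, and $-\Delta u$ is locally bounded below by positive constants.

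Mollification in a chart preserves such a bound and converges in $C^1$. Patching the mollified factors with a partition of unity produces only first-order error terms in the conformal Laplacian, and these can be made as small as we like. We obtain a smooth conformal metric with $\Scal>0$ which is at least $g/2$, hence complete.

Theorem \ref{Thm:SY} applies to its lift. A closed polar set does not disconnect a domain \cite[Chapter 5]{AG}, so $\Phi(\tilde N)$ is all of $S^n\setminus\del\Phi(\tilde N)$.
\end{proof}

\subsection{A minimum principle}

\begin{lemma}\label{Lem:min}
Let $\Omega\subseteq\R^n$ be a bounded domain and $\Lambda\subseteq\Omega$ a compact polar set. Let $q\geq0$ be smooth, and assume that $-\Delta V=qV$ has a solution $V>0$ on $\overline\Omega$. Let $z$ be continuous and bounded below on $\overline\Omega\setminus\Lambda$. If $-\Delta z\geq qz$ weakly in $\Omega\setminus\Lambda$ and $z\geq0$ on $\del\Omega$, then $z\geq0$.
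\end{lemma}

\begin{proof}
Suppose that $s=\inf z/V<0$. Then $z-sV$ is non-negative and superharmonic in $\Omega\setminus\Lambda$, so it extends superharmonically to $\Omega$ \cite[Theorem 5.2.1]{AG}. Therefore $z-sV\geq|s|\min_{\del\Omega}V>0$ everywhere. This contradicts the definition of $s$.
\end{proof}

\section{Comparison with constant scalar curvature}\label{Sec:Comparison}

Let $M$ and $\Sigma$ be as in Theorem \ref{Thm:B}. Since $\del M$ is umbilic, every boundary point has a conformal chart with values in a half-space. The transition maps are M\"obius transformations commuting with the reflection in the boundary hyperplane. So the double $N$ of $M$ has a smooth flat conformal structure, and it is a glued manifold because $H\geq0$.

Let $\tilde\Sigma\subseteq\tilde N$ be a component of the preimage of $\Sigma$. It is compact, as $\pi_1(\Sigma)$ is finite, and it is umbilic. Hence the injective map $\Phi$ takes it onto a round sphere. In particular $\tilde\Sigma$ is the universal covering of $\Sigma$ and is conformal to $S^{n-1}$.

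After a M\"obius transformation, $\Phi(\tilde\Sigma)$ is the boundary of the unit ball $B\subseteq\R^n$, and the adjacent lift of $M$ lies on the inner side. M\"obius transformations of $\del B$ extend to $B$, so $\Phi|_{\tilde\Sigma}$ can be any prescribed conformal diffeomorphism onto $S^{n-1}$.

The set $\Lambda=B\setminus\Phi(\tilde N)$ is compact and polar. On $\overline B\setminus\Lambda$ the lifted metric is $u^{2/a}\delta$. The function $u$ satisfies \eqref{Eq:super} and is smooth in a collar of $\del B$, up to the boundary.

\subsection{The minimal solution}
Monotone iteration was applied to this problem in \cite{HW1,Sp}; see also \cite{LW}. Here $u$ may be unbounded near $\Lambda$, and we need a solution which is smooth across $\Lambda$. We use a concave truncation as in \cite{BCMR} and a stability estimate as in \cite{CR}.

\begin{proposition}\label{Prop:comparison}
There is a smooth conformal metric $g'$ on $\overline B$ with $\Scal(g')=n(n-1)$ which induces the same metric on $\del B$ as $g$, and for which one of the following holds:
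\begin{enumerate}[(a)]
\item $H(g)<H(g')$ everywhere on $\del B$;
\item $\Phi$ induces an isometry from $(M,g)$ to $(\overline B,g')$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Truncated problems.} For $0<\epsilon\leq1$ let $T_\epsilon(s)=(s^{1-p}+\epsilon)^{-1/(p-1)}$. This function is bounded, increasing and concave. It satisfies $T_\epsilon(s)\leq s$ and $T_\epsilon'(s)s^p=T_\epsilon(s)^p$. Testing \eqref{Eq:super} with $T_\epsilon'(u)\zeta$, $\zeta\geq0$, shows that $T_\epsilon(u)$ also satisfies \eqref{Eq:super}.

Starting from $v^0=0$, solve
\[
-\Delta v^{j+1}=c(v^j)^p\ \text{ in }B,\qquad v^{j+1}=T_\epsilon(u)\ \text{ on }\del B.
\]
By induction and Lemma \ref{Lem:min} with $q=0$, we have $v^j\leq v^{j+1}\leq T_\epsilon(u)$ off $\Lambda$. So the sequence is bounded, and it converges to a smooth positive solution $v_\epsilon\leq u$ of $-\Delta v_\epsilon=cv_\epsilon^p$ with boundary values $T_\epsilon(u)$.

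The same induction gives $v_{\epsilon'}\geq v_\epsilon$ for $\epsilon'<\epsilon$. The difference $z=v_{\epsilon'}-v_\epsilon$ is positive on $\overline B$, and by convexity $-\Delta z\geq pc\,v_\epsilon^{p-1}z$. Multiplying by $\zeta^2/z$ and integrating gives
\begin{equation}\label{Eq:stable}
pc\int_Bv_\epsilon^{p-1}\zeta^2\leq\int_B|\nabla\zeta|^2\qquad\text{for }\zeta\in H^1_0(B).
\end{equation}

\emph{Step 2: Passing to the limit.} Let $K=\max_{\del B}u$ and $\zeta=(v_\epsilon^p-K^p)_+$. Testing the equation for $v_\epsilon$ with $(v_\epsilon^{2p-1}-K^{2p-1})_+$ gives
\[
\int_B|\nabla\zeta|^2\leq\frac{cp^2}{2p-1}\int_{\{v_\epsilon>K\}}v_\epsilon^{3p-1}.
\]
Together with \eqref{Eq:stable}, this yields
\[
\frac{p-1}{2p-1}\int_{\{v_\epsilon>K\}}v_\epsilon^{3p-1}\leq2K^p\int_{\{v_\epsilon>K\}}v_\epsilon^{2p-1}.
\]
By H\"older's inequality, $v_\epsilon$ is bounded in $L^{3p-1}$ independently of $\epsilon$.

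The boundary values converge smoothly. Since $3p-1>\frac{2n}{n-2}$, the $L^r$ estimates for the Laplacian give a uniform $L^\infty$ bound after finitely many iterations, and then bounds for all derivatives. Hence $v=\lim_{\epsilon\to0}v_\epsilon$ is smooth on $\overline B$, with
\[
-\Delta v=cv^p,\qquad 0<v\leq u,\qquad v=u\text{ on }\del B.
\]
We put $g'=v^{2/a}\delta$.

\emph{Step 3: The alternative.} The function $u-v\geq0$ is superharmonic on the connected set $B\setminus\Lambda$. If it is positive, the Hopf lemma and \eqref{Eq:H} give (a).

Otherwise $u\equiv v$. Then $\Lambda$ is empty, because a segment from a point of $B\setminus\Lambda$ to a nearest point of $\Lambda$ would give a divergent path of finite length in $\tilde N$. So $P=\Phi^{-1}(\overline B)$ is a compact ball, isometric to $(\overline B,g')$.

Every component $S$ of the preimage of $\del M$ divides the simply-connected manifold $\tilde N$ into two parts. These are interchanged by a lift of the reflection of $N$, so they have equal volume. In particular $\vol(\tilde N\setminus P)=\vol(P)<\infty$. If such a component $S$ lay in the interior of $P$, then one of its two parts would have volume less than $\vol(P)$, while the other would contain $\tilde N\setminus P$. This is impossible.

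Thus $P$ is a component of the preimage of $M$, and it covers $M$. Every deck transformation of this covering has a fixed point by Brouwer's theorem. So the covering is trivial and (b) holds.
\end{proof}

\subsection{Two integral identities}
The first identity in \eqref{Eq:PO} below is a case of the Pohozaev--Schoen identity \cite{Sch}. The second is an Obata-type identity; compare \cite{Esc,CLW}.

\begin{lemma}\label{Lem:identities}
Let $g'=e^{2\phi}\delta$ on $\overline B$ have $\Scal(g')=n(n-1)$. Put $E=\Ric(g')-(n-1)g'$ and $V=\frac12(1-|x|^2)e^\phi$. Then, with respect to $g'$,
\begin{gather}
2E(\eta,\eta)=(n-1)(n-2)(1+H^2)-\Scal_{\del B},\label{Eq:Gauss}\\
\int_{\del B}e^\phi E(\eta,\eta)\,dA=0,\qquad
\int_BV|E|^2\,d\!\vol=(n-2)\int_{\del B}E(\eta,\eta)\,dA.\label{Eq:PO}
\end{gather}
\end{lemma}

\begin{proof}
Formula \eqref{Eq:Gauss} is the Gauss equation for an umbilic hypersurface. The tensor $E$ is trace-free and divergence-free. The position vector field $Z$ is conformal, so $\dv(E(Z))=0$. On $\del B$ it equals $e^\phi\eta$, and the first identity follows.

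The metric $V^{-2}g'$ is hyperbolic. By the conformal transformation law of the Ricci tensor, the trace-free part of $\Hess V$ is therefore $-VE/(n-2)$. Hence $\dv(E(\nabla V))=-V|E|^2/(n-2)$. Since $\nabla V=-\eta$ on $\del B$, integration gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:B}]
Normalise $\Phi$ so that $u^{1/a}$ is the given function $e^\phi$ on $\del B$, and take $g'$ from Proposition \ref{Prop:comparison}. By \eqref{Eq:Gauss} and the first identity in \eqref{Eq:PO}, the left side of \eqref{Eq:mass} equals
\[
(n-1)(n-2)\int_{\del B}e^\phi\big(H(g')^2-H(g)^2\big)\,dA.
\]
As $H(g)\geq0$, this is positive in case (a) and zero in case (b). Conversely, if $M$ is conformal to $\overline B$ and $\Scal(g)\equiv n(n-1)$, then Lemma \ref{Lem:identities} applies to $g$ itself and gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:A}]
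By iii), the integrand in \eqref{Eq:mass} is non-positive. So it vanishes identically and equality holds. Thus $g$ is a metric as in Lemma \ref{Lem:identities}, with $E(\eta,\eta)\equiv0$ by \eqref{Eq:Gauss}. The second identity in \eqref{Eq:PO} gives $E\equiv0$.

Being Einstein and conformally flat, $g$ has constant curvature one. Hence there is an isometric immersion $(\overline B,g)\to S^n$, and by Liouville's theorem it is the restriction of a M\"obius transformation. Its image is a geodesic ball, whose radius is at most $\frac\pi2$ because $H\geq0$.
\end{proof}

\section{A conformally flat counterexample}\label{Sec:Example}

Brendle, Marques and Neves \cite{BMN} start from a mean convex perturbation of the equator which increases its area, and we do the same. The additional observation is that an axially symmetric perturbation is conformal to the round sphere. All further corrections can therefore be made conformally.

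\begin{proof}[Proof of Theorem \ref{Thm:C}]
Let $\theta$ be the polar angle on $S^m$ and $z=\cos\theta$.

\emph{Step 1: The perturbation.} We need a smooth function $f=f(z)$ on $S^m$ with
\begin{equation}\label{Eq:f}
\Delta f+mf<0,\qquad\int_{S^m}\big(|\nabla f|^2-mf^2\big)>0.
\end{equation}
Such a function is constructed in \cite{BMN}; here is a short argument. Let $h>0$ be a smooth even function of $z$ with integral one. It is orthogonal to the first spherical harmonics, so $\Delta f+mf=-h$ has a solution $f=f(z)$. If $h_l$ is the component of $h$ of degree $l$, the integral in \eqref{Eq:f} equals
\[
-\frac{\|h_0\|_{L^2}^2}m+\sum_{l\geq2}\frac{\|h_l\|_{L^2}^2}{l(l+m-1)-m}.
\]
Let $h$ concentrate at the two poles. The first term stays fixed. The sum tends to infinity by Fatou's lemma, since the limit measure is not in $H^{-1}(S^m)$ for $m\geq2$. So \eqref{Eq:f} can be achieved.

\emph{Step 2: Uniformising the boundary.} In polar coordinates $(r,\omega)$ on $S^n$, let $\Omega_s=\{r\leq\frac\pi2+sf(\omega)\}$ for small $s>0$. Its boundary has mean curvature $sh/m+O(s^2)$. The induced metric is
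\[
\cos^2(sf)\big(b^2d\theta^2+\sin^2\theta\,g_{S^{m-1}}\big),\qquad
b=\Big(1+\frac{s^2(\del_\theta f)^2}{\cos^2(sf)}\Big)^{1/2}.
\]
The function $b-1$ is $1-z^2$ times a smooth function of $(s,z)$. Hence
\[
I=\int_{\pi/2}^\theta\frac{b-1}{\sin\theta}\,d\theta
\]
is smooth in $(s,z)$ up to $z=\pm1$. Moreover $I=s^2I_2+O(s^3)$, where $\del_\theta I_2=(\del_\theta f)^2/(2\sin\theta)$.

For small $s$, the relation $\tan\frac\Theta2=e^I\tan\frac\theta2$ defines a smooth diffeomorphism of $S^m$. It satisfies
\[
\frac{d\Theta}{\sin\Theta}=\frac{b\,d\theta}{\sin\theta},\qquad\frac{\sin\theta}{\sin\Theta}=\cosh I-z\sinh I.
\]
So the induced metric becomes the unit round metric $d\Theta^2+\sin^2\Theta\,g_{S^{m-1}}$ after multiplication by $e^{2\psi_s}$, where $e^{-\psi_s}=\cos(sf)(\cosh I-z\sinh I)$.

We have $\psi_s=s^2\psi+O(s^3)$ in every $C^l$ norm, with $\psi=\frac12f^2+zI_2$. Integration by parts in $\theta$ and \eqref{Eq:f} give
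\[
\int_{S^m}\psi=\frac1{2m}\int_{S^m}\big(mf^2-|\nabla f|^2\big)<0.
\]

\emph{Step 3: Extension to the interior.} The Dirichlet kernel of $\Delta+n$ on $S^n_+$ is spanned by $\cos r$. By the Fredholm alternative, the problem
\[
\Delta v+nv=-\beta\ \text{ in }S^n_+,\qquad v=\psi\ \text{ on }\del S^n_+
\]
is solvable for the constant $\beta=-\int_{S^m}\psi\big/\int_{S^n_+}\cos r$, which is positive. Extend $v$ smoothly to $S^n$. With a cut-off function $\chi(r)$ equal to one near $\frac\pi2$ and zero near $0$, put
\[
\phi_s=s^2v+\chi(r)\Big(\psi_s(\omega)-s^2v\big(\tfrac\pi2+sf(\omega),\omega\big)\Big)=s^2v+O(s^3).
\]
The metric $g_s=e^{2\phi_s}g_{S^n}$ on $\Omega_s$ has boundary isometric to the unit sphere, and
\[
\Scal(g_s)=n(n-1)+2(n-1)\beta s^2+O(s^3),\qquad H(g_s)=\frac{sh}m+O(s^2).
\]
Also $|\IIo|+|\nabla\IIo|=O(s)$.

Fix a small $s$, so that $\Scal(g_s)>n(n-1)$ and $0<H(g_s)<1$, and define $\rho_0$ by $\cos\rho_0=\min H(g_s)$. For $\rho\in[\rho_0,\frac\pi2]$ the metric $\sin^2\!\rho\cdot g_s$ has $\Scal>n(n-1)$, boundary isometric to $\Sigma_\rho$ and $H\geq\cot\rho$. Lemma \ref{Lem:lower} lowers $H$ to $\cot\rho$ without changing the boundary metric or $\IIo$. Letting $s\to0$ gives the last assertion.
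\end{proof}

\section{Almost umbilic boundaries}\label{Sec:Almost}

We prove Theorem \ref{Thm:D} by contradiction. Fix $\rho<\frac\pi2$ and put $k=\cos\rho>0$. Suppose that there is a sequence of counterexamples with $\varepsilon\to0$. By Corollary \ref{Cor:A}, none of their boundaries $\Sigma=\del M$ is umbilic. We omit the index of the sequence. The symbols $o$ and $O$ refer to this sequence, with constants depending only on $n$ and $\rho$.

We identify $\R^n\setminus\{0\}$ conformally with the cylinder $(\R\times S^m,dt^2+g_{S^m})$ by $x=e^t\omega$.

\subsection{The position of the boundary}
A collar of $\Sigma$ is simply-connected, so it has a developing map $F$.

\begin{lemma}\label{Lem:graph}
Far out in the sequence, $F$ can be chosen to embed $\Sigma$ as a graph $\{t=f(\omega)\}$, with a thin collar on the side $t\leq f$, so that the metric of $\Sigma$ is
\[
\sin^2\!\rho\;e^{2\psi}(g_{S^m}+df^2).
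\]
Here $f,\psi\to0$ in $C^2(S^m)$, and $\int f=0$, $\int f\omega=\int\psi\,\omega=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: Structure equations.} Choose a conformal metric $\hat g$ on the collar with $H=0$ which induces the unit round metric $\gamma=g|_\Sigma/\sin^2\rho$. In this proof $\II$ refers to $\hat g$, so $\II\to0$ in $C^1$.

We use the light cone model, see \cite{AD}. If $\hat g=\lambda^2F^*g_{S^n}$, then $X=\lambda\,(1,F)$ is an isometric immersion into the light cone of $\R^{n+1,1}$. Let $Y$ be the null vector with $\langle Y,X\rangle=-1$ and $\langle Y,dX\rangle=0$. Then
\[
\Hess X=-AX+\hat g\,Y,\qquad dY=-dX\circ A,
\]
where $A$ is the Schouten tensor of $\hat g$, a Codazzi tensor. Put $\xi=dX(\eta)$, $A^T=A|_{T\Sigma}$ and $\vartheta=A(\eta,\cdot)|_{T\Sigma}$. Along $\Sigma$,
\begin{equation}\label{Eq:frame}
\begin{gathered}
\Hess_\Sigma X=-A^TX+\gamma Y-\II\,\xi,\\
d\xi=dX\circ\II-\vartheta X,\qquad dY=-dX\circ A^T-\vartheta\,\xi.
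\end{gathered}
\end{equation}

The Codazzi equation of $\Sigma$ gives $(n-2)|\vartheta|=|\dv\II|\to0$. For $n\geq4$, the Gauss equation gives $A^T=\frac12\gamma+O(|\II|^2)$.

For $n=3$, it gives $\tr A^T=1-\det\II\to1$ in $C^1$. Restricting the Codazzi equation for $A$ to $\Sigma$, we find $\dv A^T-d\tr A^T=O(|\II||\vartheta|)$. So the divergence of the trace-free part of $A^T$ tends to zero uniformly. On trace-free symmetric tensors on $S^2$ the divergence is elliptic and injective. Hence this part tends to zero in $W^{1,4}\subseteq C^0$. Thus $A^T\to\frac12\gamma$ uniformly in all dimensions.

\emph{Step 2: Convergence.} The coefficients of the linear system \eqref{Eq:frame} converge uniformly to those for the boundary of the hemisphere. After a M\"obius transformation, the frame $(X,dX,\xi,Y)$ agrees with the model frame at one point. Integration along the geodesics from this point shows that the frames converge uniformly. Then \eqref{Eq:frame} shows that $X|_\Sigma$ converges in $C^2$. So $F|_\Sigma$ tends to the standard embedding and $\lambda|_\Sigma\to1$, both in $C^2$. This gives the graph, with $f,\psi\to0$ in $C^2$.

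\emph{Step 3: Normalisation.} Compose $F$ with a dilation, a translation and a M\"obius transformation preserving $B$, taken from an $n$-parameter family transversal to the rotations. This gives $2n+1$ parameters, which we map to $(\int f,\int f\omega,\int\psi\,\omega)\in\R^{2n+1}$.

For the limit $f=\psi=0$, this map is a local diffeomorphism at zero. Indeed, to first order dilations add constants to $f$, translations add first harmonics to $f$, and the third family fixes $f$ and adds first harmonics to $\psi$. Our maps converge uniformly to this one. By degree theory they have zeros, which tend to zero.
\end{proof}

Let $\Omega=\{t<f\}\cup\{0\}\subseteq\R^n$. Since $\Sigma$ is not umbilic, $\tau=\|f\|_{H^1(S^m)}$ is positive. We write $\mu=\sqrt{1+|\nabla f|^2}$.

\begin{lemma}\label{Lem:psi}
We have $\|\psi\|_{H^1}=o(\tau)$ and $\int\psi=O(\tau^2)$.
\end{lemma}

\begin{proof}
Let $G=|\psi|+|\nabla\psi|+|\nabla f|$. The unit round metric $e^{2\psi}(g_{S^m}+df^2)$ equals $g_{S^m}+2\psi g_{S^m}+b$ with $|b|+|\nabla b|=o(1)G$.

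The scalar curvature of $g_{S^m}+h$ differs from its affine approximation in $h$ by $\dv B_1+B_2$, where $|B_1|+|B_2|=O(|h|^2+|\nabla h|^2)$. The linearisation in the direction $2\psi g_{S^m}$ is $-2(m-1)(\Delta\psi+m\psi)$. Hence
\[
\|\Delta\psi+m\psi\|_{H^{-1}}=o(1)\big(\|\psi\|_{H^1}+\tau\big).
\]
As $\psi$ is orthogonal to the kernel of $\Delta+m$, the first claim follows. The second follows by expanding $\int e^{m\psi}\mu=\vol(S^m)$.
\end{proof}

\subsection{A boundary inequality}
Choose $R\in(\sin\rho,1)$. Equip $\{t\geq0\}\cup\{\infty\}$ with the rotationally symmetric conformal metric of the smaller ball with boundary radius $\sin\rho$ in the sphere of radius $R$. It has $\Scal>n(n-1)$ and $H>0$. By Lemma \ref{Lem:graph}, a $C^2$-small change of the domain and of the conformal factor gives a conformal metric on $S^n\setminus\Omega$ which satisfies the same strict inequalities and induces the metric of $\Sigma$.

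Attach this cap to $M$ by $F$. The result is a glued manifold. We apply Proposition \ref{Prop:dev}, normalising $\Phi$ to be the identity on one lift of the cap. Then the lifted metric is defined on $\overline\Omega\setminus\Lambda$, where $\Lambda\subseteq\Omega$ is compact and polar. Write it as $\sin^2\!\rho\;u^{2/a}(dt^2+g_{S^m})$. On the cylinder, \eqref{Eq:super} becomes
\[
-\Delta u+a^2u\geq c\sin^2\!\rho\;u^p,\qquad u=e^{a\psi}\text{ on }\del\Omega.
\]
A function $Z$ on the cylinder corresponds to $|x|^{-a}Z$ on $\R^n$. Regularity at the origin and Lemma \ref{Lem:min} are understood in this sense.

The model solution is $w(t)=(\sech(t+t_0)/\sin\rho)^a$ with $t_0=\log\tan\frac\rho2<0$. It satisfies
\[
w(0)=1,\qquad w'(0)=ak,\qquad w''(0)=a\big((a+1)k^2-1\big).
\]
The linearisation at $w$ is $J=-\Delta+a^2-q$, where $q=pc\sech^2(t+t_0)$. We have $Jw'=0$, and $w'>0$ on $\overline\Omega$ because $\rho<\frac\pi2$.

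So for each smooth function $h$ on $S^m$ there is a unique solution $Z_h$ of $JZ_h=0$ in $\Omega$, regular at the origin, with $Z_h=h$ on the graph. Put $\mathcal Nh=\mu\,\del_\eta Z_h$. This operator is symmetric on $L^2(S^m)$, and
\begin{equation}\label{Eq:Nw}
\mathcal N\big(w'(f)\big)=w''(f).
\end{equation}
Finally, let $Q(h)=\int_{S^m}(|\nabla h|^2-mh^2)$.

\begin{lemma}\label{Lem:N}
We have $\int h_1\,\mathcal Nh_2=O(\|h_1\|_{H^1}\|h_2\|_{H^1})$ and
\[
\int f\,\mathcal Nf\leq(a+1)k\int f^2+\frac{Q(f)}{nk}+o(\tau^2).
\]
\end{lemma}

\begin{proof}
For functions $Z$ with $|Z|+|\nabla Z|\leq C e^{at}$, integration by parts gives
\[
\mathcal E(Z):=\int_\Omega\big(|\nabla Z|^2+(a^2-q)Z^2\big)
=\int_\Omega(w')^2\Big|\nabla\frac Z{w'}\Big|^2+\int_{\del\Omega}\frac{\del_\eta w'}{w'}Z^2.
\]
Hence $Z_h$ minimises $\mathcal E$ among such extensions of $h$, and $\int h\,\mathcal Nh=\mathcal E(Z_h)\geq-C\|h\|_{L^2}^2$ with $C$ uniform.

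The function $y=w^{(a+1)/a}$ solves $y''=(a^2+m-q)y$, with $y(0)=1$ and $y'(0)=(a+1)k$. For $t\leq0$ we have $y'/y\geq(a+1)k=nk/2$, so $\int_{-\infty}^0y^2\leq1/(nk)$. Using the extension $y(t-f(\omega))h(\omega)$ and $f\to0$ in $C^1$, we get
\[
\int h\,\mathcal Nh\leq(a+1)k\int h^2+Q(h)\int_{-\infty}^0y^2\,dt+o(1)\|h\|_{H^1}^2.
\]
The first claim follows by polarisation. The second follows since $Q(f)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:D}]
\emph{Step 1: A non-negative defect.} By convexity of $s\mapsto s^p$, we have $J(u-w)\geq0$ weakly. The boundary values of $u-w$ are $z=e^{a\psi}-w(f)$. Lemma \ref{Lem:min} gives $u-w\geq Z_z$, and therefore
\[
\mu\,\del_\eta u\leq\mathcal Nz+w'(f).
\]
The graph has mean curvature $-\frac1m\dv(\nabla f/\mu)$ in the cylinder. So by \eqref{Eq:H}, the assumption $H\geq\cot\rho$ implies
\[
D:=\mathcal Nz+w'(f)-ak\mu\,e^{(a+1)\psi}-\frac am\,\mu\,e^{a\psi}\dv\frac{\nabla f}\mu\geq0.
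\]
Since $f$ is bounded in $C^2$,
\begin{equation}\label{Eq:D}
D=\mathcal Nz+w''(0)f-\frac am\,e^{a\psi}\Delta f-a(a+1)k\psi+O\big(f^2+|\nabla f|^2+\psi^2\big).
\end{equation}
By Lemma \ref{Lem:psi} and $\int f=0$,
\begin{equation}\label{Eq:z}
\|z+akf\|_{H^1}=o(\tau),\qquad\int z=O(\tau^2).
\end{equation}

\emph{Step 2: The defect is of second order.} Multiply \eqref{Eq:D} by $w'(f)=ak+O(f)$ and integrate. By \eqref{Eq:Nw} and \eqref{Eq:z}, the first term gives $\int z\,w''(f)=O(\tau^2)$. The terms with $f$ and $\psi$ are $O(\tau^2)$, because $\int f=0$ and $\int\psi=O(\tau^2)$. The term with $\Delta f$ is $O(\tau^2)$ after an integration by parts, and so is the remainder.

As $D\geq0$ and $w'(f)\geq ak/2>0$, we obtain $\int D=O(\tau^2)$. Consequently
\[
\Big|\int fD\Big|\leq\|f\|_\infty\int D=o(\tau^2).
\]

\emph{Step 3: The contradiction.} Now multiply \eqref{Eq:D} by $f$ and integrate. Lemmas \ref{Lem:psi} and \ref{Lem:N} together with \eqref{Eq:z} give
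\begin{align*}
\int fD&=-ak\int f\,\mathcal Nf+a\big((a+1)k^2-1\big)\int f^2+\frac am\int|\nabla f|^2+o(\tau^2)\\
&\geq a\Big(\frac1m-\frac1n\Big)Q(f)+o(\tau^2).
\end{align*}
The function $f$ is orthogonal to the spherical harmonics of degree zero and one. So $Q(f)\geq C^{-1}\tau^2$ for a constant $C=C(n)$. Since $m<n$ and $\tau>0$, this contradicts Step 2.
\end{proof}

\end{document}
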